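\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\normalfont}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\tr}{{\rm tr}}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\vep}{\varepsilon}
\newcommand{\Dm}{\Delta_N^{\rm max}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{On the Error of the Diagonal Approximation\\ for the Unitary Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine the asymptotic error of the diagonal approximation to the form
factor of $U(N)$, uniformly for all times $2\le t\le N$. The error changes
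its nature at $t\approx e\sqrt N$ and is exponentially small for $t$
proportional to $N$. We also disprove the conjecture on which Degli Esposti
and Knauf based their study of this approximation. It holds precisely for
$t=O(\sqrt N)$, while a corrected version holds for all $t\le N$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\av{\,\cdot\,}$ denote expectation with respect to Haar measure on
$U(N)$. The {\em form factor}
\[K_N(t):=\frac1N\av{|\tr(U^t)|^2}\]
equals $t/N$ for $0<t\le N$. Expanding both traces gives a sum over pairs of
cyclic index sequences, the analogues of periodic orbits. Berry's
{\em diagonal approximation} \cite{Be} pairs each orbit only with its $t$
cyclic shifts. It replaces $K_N(t)$ by $\frac tN\Dm(t)$, where
\begin{equation}\label{Delta}
\Dm(t):=\sum_{i_1,\ldots,i_t=1}^N\av{\prod_{k=1}^t|U_{i_ki_{k+1}}|^2}
=\av{\tr(M^t)},\qquad M_{ij}:=|U_{ij}|^2,
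\end{equation}
and $i_{t+1}=i_1$. So $\Dm(t)-1$ is the relative error of the approximation.

Degli Esposti and Knauf \cite{DK} wrote (\ref{Delta}) as a sum of terms
$F(\sigma)$ indexed by the symmetric group $S_t$. To each $\sigma$ they
attached a number $c(\sigma)$ of blocks (see Sect.~\ref{s2}), and they
conjectured that
\begin{equation}\label{conj}
|F(\sigma)|\le C_1N^{c(\sigma)-t}\qquad(t\le N,\ \sigma\in S_t)
\end{equation}
for some constant $C_1$. Assuming (\ref{conj}), they showed that
$\Dm(t)\to1$ for $t/N$ in a subinterval of $(0,1]$.

Berkolaiko \cite{B2} bypassed the conjecture by estimating the singular
values of $M$. His argument gives $\Dm(t)-1=O(1/N)$ for all $t\ge6$. He
expected the convergence to be faster than any power of $N$ when $t$ is
proportional to $N$ (Conjecture~3 of \cite{B2}, phrased there in terms of
$M^TM$). The first few averages $\av{\tr(M^t)}$ were computed by
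\.Zyczkowski, Ku\'s, S\l omczy\'nski and Sommers \cite{ZKSS} and by Oliveira
and Novaes \cite{ON}.

Here we find the error up to a factor $1+o(1)$, uniformly in $2\le t\le N$.
With $\theta:=t^2/N$, the result for even $t\ge2\sqrt N$ reads
\[\Dm(t)-1\ \sim\ e^{\theta/4}N^{-t/2}
+\frac Ne\,e^{1/(2\theta-2)}\binom{N+t-1}{t}^{-1}.\]
For smaller $t$ the second term is absent, and for odd $t$ the first term
takes a different form. In particular the error at $t=N$ is asymptotic to
$\frac{2\sqrt\pi}{e}N^{3/2}4^{-N}$. We also settle (\ref{conj}).

The argument is organized as follows.

{\bf Sect.~\ref{s2}} recalls the expansion of \cite{DK}.

In {\bf Sect.~\ref{s3}} we attach an Eulerian graph to each permutation. A
recursion for these graphs proves (\ref{conj}) with $N^t$ replaced by the
falling factorial (Prop.~\ref{bound}).

In {\bf Sect.~\ref{s4}} we show that (\ref{conj}) itself is false, and we
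determine its range of validity (Thm.~\ref{false}).

{\bf Sect.~\ref{s5}} contains the enumeration of derangements that is needed
afterwards.

Two families of permutations produce the error. Those close to pairings are
treated in {\bf Sect.~\ref{s6}}, and those with few cycles in
{\bf Sect.~\ref{s7}}.

The main result (Thm.~\ref{main}) is stated and proved in
{\bf Sect.~\ref{s8}}.

\section{The Expansion over the Symmetric Group}\label{s2}

Unless stated otherwise $t\le N$. The letter $C$ denotes constants whose
value may change from line to line. We write
$N^{\ov t}:=N(N+1)\cdots(N+t-1)$ and $N^{\un t}:=N(N-1)\cdots(N-t+1)$. Then
\begin{equation}\label{fact}
N^te^{-\theta}\le N^{\un t}\le N^{\ov t}\le N^te^{\theta/2},
\end{equation}
where the first inequality follows from
$-\int_0^x\log(1-y)\,dy\le x^2$ for $0\le x\le1$. The constant index
sequences contribute
\[L_N(t):=\frac{N\,t!}{N^{\ov t}}=N\binom{N+t-1}{t}^{-1}\]
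to (\ref{Delta}).

We identify $[t]:=\{1,\ldots,t\}$ with $\mathbb Z/t\mathbb Z$ and set
$\tau(k):=k+1$. A permutation $\sigma\in S_t$ has $|\sigma|$ cycles, of which
$q(\sigma)$ have length two. $D_t\subset S_t$ is the set of
{\em derangements}, that is, of permutations without fixed points. As sets,
the cycles of $\sigma_+:=\tau^{-1}\sigma\tau$ are the translates $A-1$ of the
cycles $A$ of $\sigma$. We write $|\pi\vee\sigma|$ for the number of orbits of
the group generated by $\pi$ and $\sigma$. The orbits of the group generated
by $\sigma$ and $\sigma_+$ are the {\em blocks} of $\sigma$, and
$c(\sigma):=|\sigma\vee\sigma_+|$.

We use three standard facts about the Weingarten function
$V=V_t:S_t\to\mathbb R$, see \cite{Sam,Co,CM}.
\begin{itemize}
\item It is a class function, and
\begin{equation}\label{Wg}
\av{\prod_{k=1}^tU_{a_kb_k}\ov U_{\alpha_k\beta_k}}
=\sum_{\sigma,\pi\in S_t}V(\sigma^{-1}\pi)
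\prod_{k=1}^t\delta_{a_k}^{\alpha_{\sigma(k)}}\delta_{b_k}^{\beta_{\pi(k)}}.
\end{equation}
\item Convolution with $V$ acts as $1/f_\lambda(N)$ on the isotypic component
of the group algebra labelled by the partition $\lambda$ of $t$. Here
$f_\lambda(N):=\prod_v(N-v+1)^{\ov{\lambda_v}}$.
\item For $k\in[t]$ one has the orthogonality relation
\begin{equation}\label{orth}
NV_t(\pi)+\sum_{l\ne k}V_t((k\,l)\pi)=
\begin{cases}V_{t-1}(\pi|_{[t]\setminus\{k\}})&\text{if }\pi(k)=k,\\
0&\text{otherwise.}\end{cases}
\end{equation}
\end{itemize}

An index sequence is a map $i:[t]\to[N]$. Its {\em type} is the vector of
multiplicities $d_v:=|i^{-1}(v)|$, and its stabilizer is
$S_i:=\{\sigma\mid i\sigma=i\}$. Inserting (\ref{Wg}) into (\ref{Delta}) gives
the expansion $\Dm(t)=\sum_{\sigma\in S_t}F(\sigma)$ of \cite{DK}, with
\begin{equation}\label{F}
F(\sigma):=\sum_{i:\,\sigma\in S_i}\ \sum_{\pi\in S_{i\tau}}V(\pi^{-1}\sigma)
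=\sum_{\pi\in S_t}V(\pi^{-1}\sigma)N^{|\pi\vee\sigma_+|}.
\end{equation}
This quantity is called $\av{V_N,\hat p_\sigma}$ in \cite{DK}. Note also that
\begin{equation}\label{Nc}
N^{c(\sigma)}=\big|\{i\mid\sigma\in S_i\cap S_{i\tau}\}\big|,
\end{equation}
since the condition says that $i\tau$ is constant on the blocks.

\section{Eulerian Graphs and a Uniform Bound}\label{s3}

Let $G$ be a directed multigraph with edge set $[t]$, in which edge $k$ runs
from $s(k)$ to $h(k)$. Loops and isolated vertices are allowed. We assume
that $G$ is {\em Eulerian}, meaning only that in- and outdegree agree at each
vertex. Then every vertex set has an even number of boundary edges. If this
number is two, the two edges form a {\em 2-cut}. Let $c(G)$ be the number of
components, and let $G/k$ be the graph obtained by contracting $k$ (deleting
it, if it is a loop).

For $\pi\in S_t$ let $G^\pi$ be the Eulerian graph in which $k$ runs from
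$s(k)$ to $h(\pi(k))$. Summing over all maps $j$ from the vertex set to $[N]$
and using (\ref{Wg}), we define
\begin{equation}\label{FG}
F(G):=\sum_j\av{\prod_{k=1}^tU_{k,j(s(k))}\ov U_{k,j(h(k))}}
=\sum_{\pi\in S_t}V(\pi)N^{c(G^\pi)}
\end{equation}
and $\Phi(G):=N^{t-c(G)}F(G)$. A graph without edges has $\Phi=1$. For sums
over graphs of this kind in random matrix theory, see \cite{MS}.

The graph $G(\sigma)$ has the cycles of $\sigma_+$ as vertices. Its edge $k$
runs from the vertex containing $k$ to the vertex containing $\sigma(k)$. Its
components correspond to the blocks of $\sigma$, and
$F(G(\sigma))=F(\sigma)$. We write $\Phi(\sigma):=\Phi(G(\sigma))$, so that
(\ref{conj}) asserts that $\Phi(\sigma)$ is bounded.

\begin{lemma}\label{zero}
\begin{enumerate}
\item If some vertex has in- and outdegree one and carries no loop, then
$F(G)=0$.
\item Such a vertex exists if $t\ge1$ and every edge belongs to a 2-cut.
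\end{enumerate}
\end{lemma}
\pf 1. Summing over the index of that vertex in (\ref{FG}) gives the inner
product of two different rows of $U$.

2. Let $S$ be minimal among the vertex sets with exactly two boundary edges.
Suppose that an edge $k$ has both ends in $S$. It is a boundary edge of some
set $S'$ with two boundary edges. Then $S\cap S'$ and $S\setminus S'$ are
proper subsets of $S$, and both have $k$ as a boundary edge. By minimality
each has at least four boundary edges. But the two numbers add up to at most
$2+2\cdot2=6$. So $S$ spans no edge, and by minimality it is a single vertex.
\epf

If $\sigma\ne{\rm id}$ has a fixed point, there is a $k$ such that $k+1$ is
fixed and $k$ is not. Part 1 then applies to the vertex $\{k\}$. Since
$F({\rm id})=1$ by (\ref{FG}), we recover the observation of
\cite[Prop.~6.2]{DK} that
\begin{equation}\label{der}
\Dm(t)-1=\sum_{\sigma\in D_t}F(\sigma).
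\end{equation}

\begin{lemma}\label{rec}
For every edge $k$,
\[\Phi(G)=\Phi(G/k)-\sum_{l\ne k}\omega_{kl}\,\Phi(G^{(k\,l)}).\]
Here $\omega_{kl}=1$ if $\{k,l\}$ is a 2-cut, $\omega_{kl}=N^{-2}$ if $k$ and
$l$ lie in different components, and $\omega_{kl}=N^{-1}$ otherwise.
\end{lemma}
\pf Multiply (\ref{orth}) by $N^{c(G^\pi)}$ and sum over $\pi$. If
$\pi(k)=k$, then $c(G^\pi)=c((G/k)^\pi)$. Hence
\[NF(G)+\sum_{l\ne k}F(G^{(k\,l)})=F(G/k).\]
An Eulerian graph has no bridges. Therefore $c(G^{(k\,l)})-c(G)$ equals $1$,
$-1$ and $0$ in the three cases, respectively.
\epf

\begin{proposition}\label{bound}
For every Eulerian graph with $t\le N$ edges,
$|F(G)|\le N^{c(G)}/N^{\un t}$. In particular
\[|F(\sigma)|\le\frac{N^{c(\sigma)}}{N^{\un t}}\le e^\theta N^{c(\sigma)-t}
\qquad(\sigma\in S_t).\]
\end{proposition}
\pf Let $\mu_t$ be the maximum of $|\Phi|$ over Eulerian graphs with $t$
edges. It exists because isolated vertices do not affect $\Phi$, and
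$\mu_0=1$. By Lemma \ref{zero}, either $\Phi(G)=0$ or some edge belongs to no
2-cut. Applying Lemma \ref{rec} to that edge gives
$\mu_t\le\mu_{t-1}+\frac{t-1}N\mu_t$. So $\mu_t\le N^t/N^{\un t}$.
\epf

A different comparison of centered Haar moments with Gaussian ones, for
degrees up to a fractional power of $N$, is due to Bordenave and Collins
\cite{BC}. Part 1 of the next statement is a uniform version of
\cite[Prop.~5.3]{DK}. A {\em bouquet} is a single vertex with loops.

\begin{proposition}\label{approx}
Let $\theta\le K^2$. The implied constants below depend only on $K$.
\begin{enumerate}
\item Suppose the components of $G$ have $t_1,t_2,\ldots$ edges. Then
$\Phi(G)=\chi+O(\sum_jt_j^2/N)$, where $\chi=0$ if $G$ has a 2-cut and
$\chi=1$ otherwise.
\item If all components are bouquets, then
$\Phi(G)=\prod_jN^{t_j}/N^{\ov{t_j}}+O(t^2/N^2)$.
\end{enumerate}
\end{proposition}
\pf By Prop.~\ref{bound} all terms $\Phi$ in Lemma \ref{rec} are $O(1)$.

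1. Contracting an edge of the $j$th component that lies in no 2-cut changes
$\Phi$ by $O(t_j/N+t/N^2)=O(t_j/N)$. It does not change the set of 2-cuts. We
repeat this as long as possible. If $\chi=1$, no edge remains. If $\chi=0$,
Lemma \ref{zero} applies to the final graph.

2. For loops $k,l$ at the same vertex $G^{(k\,l)}=G$. So for a loop $k$ of
the $j$th bouquet, $(1+\frac{t_j-1}N)\Phi(G)=\Phi(G/k)+O(t/N^2)$. Iterating
gives the claim.
\epf

\section{The Failure of the Conjecture}\label{s4}

Let $\varphi$ be the linear functional on $\mathbb C[u]$ with
$\varphi(u^k)=2^{-k^2}$. We need three properties of its free cumulants
$\kappa_m$, see \cite[Lectures 11 and 16]{NS}. First, $\kappa_1=\varphi$.
Second, by the formula for products as arguments,
\begin{align}
\kappa_m(x_1,\ldots,x_m)={}&\kappa_{m-1}(x_1x_2,x_3,\ldots,x_m)\nonumber\\
&-\sum_{j=2}^m\kappa_{j-1}(x_2,\ldots,x_j)\,
\kappa_{m-j+1}(x_1,x_{j+1},\ldots,x_m).\label{cum}
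\end{align}
Third, with $\bar\kappa_m:=\kappa_m(u,\ldots,u)$, the power series
$R(w):=1+\sum_{m\ge1}\bar\kappa_mw^m$ and
$w(z):=\sum_{k\ge0}2^{-k^2}z^{k+1}$ satisfy
\begin{equation}\label{fe}
w(z)=zR(w(z)).
\end{equation}

\begin{lemma}\label{unb}
The sequence $(\bar\kappa_m)$ is unbounded.
\end{lemma}
\pf For $0<x\le2$ the series for $g(x):=-w(-x)$ alternates and has
nonincreasing terms. Hence
\[0\le x-\tfrac12x^2<g(x)<x-\tfrac12x^2+\tfrac1{16}x^3\le1.\]
In particular $g(1)>\frac12>g(2)$, and $g(0)=0$. So $w$ has a critical point
$z_0\in(-2,0)$ with $w(z_0)\ne0$.

If the $\bar\kappa_m$ were bounded, $R$ would be analytic in the unit disk.
Then (\ref{fe}) would hold on all of $[-2,0]$. Differentiating it at $z_0$
gives $R(w(z_0))=0$, and thus $w(z_0)=0$, a contradiction.
\epf

\begin{proposition}\label{neck}
Let $\alpha:=\sqrt{2\log2}$ and $m\ge2$. There are $t\sim m\alpha\sqrt N$ and
$\sigma\in S_t$ with $\Phi(\sigma)\to\bar\kappa_m$ as $N\to\infty$.
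\end{proposition}
\pf
$\bullet$ A {\em necklace} $[k_1,\ldots,k_m]$ is a directed cycle of length
$m\ge1$ whose $j$th vertex carries $k_j\alpha\sqrt N+O(1)$ additional loops.
Here the $k_j\ge0$ are fixed integers. We claim that for a disjoint union $G$
of a fixed number of necklaces, $\Phi(G)$ tends to the product of the
corresponding cumulants $\kappa_m(u^{k_1},\ldots,u^{k_m})$.

We use induction on the number of vertices minus the number of components.
For unions of bouquets the claim is Prop.~\ref{approx}.2, because
$e^{-k^2\alpha^2/2}=2^{-k^2}$. Otherwise we apply Lemma \ref{rec} to the edge
$1\to2$ of a necklace with $m\ge2$. By Prop.~\ref{bound} the terms with
$\omega_{kl}\ne1$ add up to $O(t/N)=o(1)$. Contraction gives
$[k_1+k_2,k_3,\ldots,k_m]$. The 2-cuts are formed with the edges
$j\to j+1$ for $2\le j\le m$. Exchanging heads with such an edge gives
$[k_2,\ldots,k_j]$ and $[k_1,k_{j+1},\ldots,k_m]$. This is the recursion
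(\ref{cum}), which proves the claim.

$\bullet$ Set $a:=\lfloor\alpha\sqrt N/2\rfloor$ and consider the cyclic word
\[(OX_1^aY_1)^2\,(OX_2^aY_2)^2\cdots(OX_m^aY_m)^2\]
of length $t=2m(a+2)$. Let $\sigma$ send each position to the next position
carrying the same letter. The vertices of $G(\sigma)$ correspond to the
letters, position $k$ belonging to the letter at $k+1$. The cycles of
$\sigma$ give the following closed walks.
\begin{itemize}
\item The cycle $Y_j$ gives two loops at $O$.
\item The cycle $X_j$ gives the walk $X_j^{a-1}Y_jX_j^{a-1}Y_j$.
\item The cycle $O$ gives the walk $X_1X_1X_2X_2\cdots X_mX_m$.
\end{itemize}
The four edges between $X_j$ and $Y_j$ lie in no 2-cut. Contracting one of
them for each $j$ changes $\Phi$ by $o(1)$. What remains is a bouquet with
$2m$ loops and a directed $m$-cycle with $2a$ loops at each vertex. These are
the necklaces $[0]$ and $[1,\ldots,1]$.
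\epf

\begin{theorem}\label{false}
Conjecture 5.7 of \cite{DK}, that is (\ref{conj}), is false. More precisely,
let $1\le t_N\le N$. Then (\ref{conj}) holds with one constant $C_1$ for all
$N$ and all $t\le t_N$ if and only if $t_N=O(\sqrt N)$.
\end{theorem}
\pf The condition is sufficient by Prop.~\ref{bound}. If
$t_N/\sqrt N\to\infty$ along a subsequence, Prop.~\ref{neck} forces
$C_1\ge|\bar\kappa_m|$ for all $m\ge2$. This contradicts Lemma \ref{unb}.
\epf

\section{Links and the Enumeration of Derangements}\label{s5}

By Prop.~\ref{bound} we are led to sums of $N^{c(\sigma)}$. By (\ref{Nc})
these count {\em admissible pairs} $(i,\sigma)$, by which we mean pairs with
$\sigma\in D_t\cap S_i\cap S_{i\tau}$. As in \cite[Sect.~6]{DK}, we regard
$i$ as a closed walk and encode it by its exits.

For each value $v$ of $i$, number the visits to $v$ in their natural order.
Then $\sigma$ induces a derangement of $[d_v]$. Label each of its cycles by
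the value that follows these visits. The labelled derangements, together with
$i_1$, determine $(i,\sigma)$, because one can follow the walk step by step.

\begin{lemma}\label{large}
Fix $x,y\ge1$ and $k_0\in\{2,3\}$. There is a constant $C=C(x,y)$ with the
following property, for all $t,N,n\ge1$ (also for $t>N$). The sum of
$x^{|\sigma|}y^{q(\sigma)}$ over the admissible pairs in which $i$ takes
exactly $n$ values, each at least $k_0$ times, is at most
\[CN\,t!\,t^{x-1}\big(CN/t^{1+k_0/2}\big)^{n-1}.\]
\end{lemma}
\pf
$\bullet$ Fix a type and number its values so that $d_1\ge\ldots\ge d_n$. The
labelled derangements of $[k]$ have total weight
\[\Omega(k)=k!\,[z^k]\exp\Big(nx\Big(\frac{yz^2}2+\sum_{j\ge3}\frac{z^j}j\Big)\Big)
\le k!\,z^{-k}e^{nxyz^2/(1-z)}\qquad(0<z<1).\]
The choices $z=\frac9{10}$ and $z=\frac12\sqrt{k/(k+n)}$ give
\begin{equation}\label{Om}
\Omega(k)\le k!\,(10/9)^kC^n\qquad\text{and}\qquad
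\Omega(k)\le\big(C\sqrt{k(k+n)}\big)^k.
\end{equation}
The unlabelled derangements of $[k]$ have weight $k!\,w_k$, where
\[w_k=[z^k](1-z)^{-x}e^{-xz+x(y-1)z^2/2}\le C(k+1)^{x-1}.\]

The data at the values $v\ge2$ determine the number $T_v\le d_v$ of steps
from $1$ to $v$ for every $v$, since $v$ is entered $d_v$ times. The data at
the value $1$ then have weight $d_1!\prod_vw_{T_v}$. So the weight of the
type is at most
\[Cn\,t^{x-1}d_1!\prod_{v\ge2}Cd_v^{x-1}\Omega(d_v).\]

$\bullet$ Call $v\ge2$ large if $d_v>\beta t$, with $\beta=\beta(x,y)$ chosen
below. There are at most $1/\beta$ large values. Let $a$ be the sum of $d_1$
and the large $d_v$. Then
\[d_1!\prod_{\rm large}d_v!\le a!\prod_{\rm large}2^{-d_v}
\qquad\text{and}\qquad a!\le t!\,(e/t)^{t-a}.\]
We use the first bound of (\ref{Om}) for the large values and the second for
the others. The weight of the type is then at most
$C^n\,t!\,t^{x-1}\prod_{v\ge2}\gamma(d_v)$, where
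\[\gamma(k):=\begin{cases}(3/4)^k&\text{if }k>\beta t,\\
\big(C'\sqrt{k(k+n)}/t\big)^k&\text{if }k\le\beta t,\end{cases}\]
and $C'$ does not depend on $\beta$. Choose $\beta\le1$ with
$C'\sqrt{2\beta}\le\frac34$. Since $n\le t$, we obtain
\[\sum_{k\ge k_0}\gamma(k)\le
\sum_{k\ge k_0}\Big(\frac{C'\sqrt{k(k+n)}}t\Big)^{k_0}\Big(\frac34\Big)^{k-k_0}
+4\Big(\frac34\Big)^{\beta t}\le C\Big(\frac n{t^2}\Big)^{k_0/2}.\]

$\bullet$ There are $N$ choices for the first value and at most
$N^{n-1}/(n-1)!$ for the set of the others. The lemma follows from
$n^{n-1}/(n-1)!\le e^n$ and $n\le t$.
\epf

A block of size two of a derangement will be called a {\em link}. Thus $B$ is
a link if both $B$ and $B+1$ are 2-cycles of $\sigma$. Let
$D_t^*\subseteq D_t$ be the set of derangements without links.

\begin{corollary}\label{sums}
Fix $x,y\ge1$.
\begin{enumerate}
\item If $t^2/N$ exceeds a constant depending on $x$ and $y$, then
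\[\sum_{\sigma\in D_t}x^{|\sigma|}y^{q(\sigma)}N^{c(\sigma)}=O(Nt!\,t^{x-1}),
\qquad\sum_{\sigma\in D_t}(N^{c(\sigma)}-N)=O\Big(Nt!\,\frac N{t^2}\Big).\]
\item The same holds for the sums over $D_t^*$, with $t^2$ replaced by
$t^{5/2}$ both in the hypothesis and in the conclusion.
\item Only $O(t!/t^2)$ derangements have more than one block.
\end{enumerate}
\end{corollary}
\pf For Parts 1 and 2, sum Lemma \ref{large} over $n\ge1$ or over $n\ge2$,
with $k_0=2$ and $k_0=3$ respectively. For Part 3 take $N=n=k_0=2$.
\epf

Next we remove the links. This resembles the reduction of maps to schemes in
\cite{CMS}. Let $\sigma\in D_t$ have $m$ links, and set
$r=r(\sigma):=t-2m$. One has $r=0$ only for $\sigma=\tau^{t/2}$. Otherwise
each link belongs to a chain $B-\ell,\ldots,B-1$ of links, where $B$ is a
2-cycle but not a link. Deleting the points of all links leaves the
{\em core} $\rho\in D_r^*$. The graph $G(\sigma)$ is the union of $G(\rho)$
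and $m$ bouquets with two loops each. So $c(\sigma)=c(\rho)+m$.

Conversely, $\sigma$ is recovered up to rotation by inserting $\ell_B\ge0$
points in front of each of the two points of every 2-cycle $B$ of $\rho$, and
pairing them in parallel. This is a bijection onto those $\sigma$ in which
the point $t$ lies in no link. Averaging over rotations, we see that in a sum
of a rotation invariant function over $\sigma$, a core with $q=q(\rho)$
appears with multiplicity
\begin{equation}\label{mult}
\frac tr\binom{m+q-1}m.
\end{equation}
For $q=0$ the binomial coefficient means $\delta_m^0$. Since $2q\le r$ and
$m+q\le t/2$, the multiplicity satisfies
\begin{equation}\label{mb}
\frac tr\binom{m+q-1}m\le\frac{t^q}{q!},\qquad\text{and also}\qquad
\binom{m+q-1}m\le u^{-m}(1-u)^{-q}
\end{equation}
for $0<u<1$.

The {\em excess} of $\rho\in D_r^*$, and of any $\sigma$ with core $\rho$, is
\[E:=r-2c(\rho)-q(\rho).\]
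A block of $\rho$ with $k$ points and $p$ cycles of length two contributes
$k-2-p\ge0$ to it.

\begin{lemma}\label{small}
For $K\ge1$ there is a $C$ such that for all $E\ge0$ the sum of
$K^{q(\rho)}/q(\rho)!$ over all cores $\rho$ of excess $E$, of any size, is at
most $C(CE)^E$.
\end{lemma}
\pf Consider the cores with $n$ blocks. Numbering the blocks in all $n!$ ways
gives admissible pairs with values $1,\ldots,n$ and all $d_v\ge3$. If the
derangement induced at $v$ has $p_v$ cycles of length two, then
$\sum_v(d_v-2-p_v)=E$. Using $1/q!\le e^nn^{-q}$ and the encoding, we bound
the contribution of these cores by
\[\frac{ne^n}{n!}\sum_{\eta_1+\ldots+\eta_n=E}\ \prod_{v=1}^nH(\eta_v).\]
Here $H(\eta)$ is the sum of $K^pn^{|\pi|-p}$ over all derangements $\pi$ of
$k\ge3$ points with $p=q(\pi)$ and $k-2-p=\eta$.

For these $k\le2\eta+4$ and $(k-2p)/3\le\eta$. Given $k$ and $p$, the choice
$z=\frac12(k/(k+n))^{1/3}$ bounds their weight by
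\[K^p\,\frac{k!}{p!}\,z^{-(k-2p)}e^{nz^3/(1-z)}
\le C^kk^{\eta+2}\Big(\frac{k+n}k\Big)^\eta.\]
So $H(\eta)\le C^{\eta+1}(\eta+n)^\eta$. The contribution is therefore at most
$C^{n+E}(E+n)^E/n!\le C^{n+E}e^nE^E/n!$. Now sum over $n$.
\epf

\begin{corollary}\label{tail}
For $K\ge1$ there is an $\vep=\vep(K)\in(0,1)$ with the following property.
If $\theta\le K^2$ and $E_0$ is fixed, the sum of $N^{c(\sigma)}$ over the
derangements with $0<r(\sigma)\le\vep\sqrt N$ and excess at least $E_0$ is
$O(N^{(t-E_0)/2})$. The part with $q(\rho)\ge1$ is
$O(\sqrt\theta\,N^{(t-E_0)/2})$.
\end{corollary}
\pf By (\ref{mb}) a core $\rho$ contributes at most
\begin{equation}\label{wt}
N^{m+c(\rho)}\frac{t^q}{q!}=N^{(t-E)/2}\,\frac{\theta^{q/2}}{q!}.
\end{equation}
We have $E\le r\le\vep\sqrt N$. If $C\vep\le\frac12$, then
$\sum_{E_0\le E\le\vep\sqrt N}(CE/\sqrt N)^E=O(N^{-E_0/2})$. So Lemma
\ref{small} gives both claims.
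\epf

\section{The Contribution of Small Cores}\label{s6}

We set
\begin{equation}\label{P}
P_N(t):=\begin{cases}
e^{\theta/4}N^{-t/2}&\text{for even }t,\\
2N^{-2}&\text{for }t=3,\\
c_t\,e^{\theta/4}N^{-(t+3)/2}&\text{for odd }t\ge5,
\end{cases}
\end{equation}
where $c_t:=2t$, except that $c_5:=34$ and $c_9:=26$.

\begin{proposition}\label{bulk}
Let $\vep=\vep(K)$ be as in Cor.~\ref{tail}. Uniformly in
$2\le t\le K\sqrt N$,
\[\sum_{\sigma\in D_t,\ r(\sigma)\le\vep\sqrt N}F(\sigma)\sim P_N(t)
\qquad(N\to\infty).\]
\end{proposition}
\pf Recall that $F(\sigma)=N^{c(\sigma)-t}\Phi(\sigma)$ with
$\Phi(\sigma)=O(1)$. By Prop.~\ref{approx},
\begin{equation}\label{chi}
\Phi(\sigma)=\chi+O\big((t+r(\sigma)^2)/N\big).
\end{equation}

$\bullet$ We first consider the {\em pairings} of $[2l]$, that is, the
products of $l$ disjoint transpositions. By Wick's formula and (\ref{Nc}), the
sum of $N^{c(\sigma)}$ over them is the mean trace of the $2l$th power of an
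$N\times N$ matrix with independent real standard normal entries. Sommers and
Khoruzhenko \cite{SK} evaluated this mean:
\begin{equation}\label{gin}
\sum_{\rm pairings}N^{c(\sigma)}=\prod_{j=0}^{l-1}(N+2j)\sim N^le^{l^2/N}
\qquad(l=O(\sqrt N)).
\end{equation}
This is a polynomial identity in $N$. Under the normalized weights
$N^{c(\sigma)}$, the variable $l-c(\sigma)$ is therefore a sum of independent
Bernoulli variables, with total mean at most $l^2/N$. A block which is not a
link has at least four points, so $r(\sigma)\le4(l-c(\sigma))$. Hence
$r(\sigma)^2$ has bounded mean. In particular the pairings with
$r(\sigma)>\vep\sqrt N-5$ carry a vanishing fraction of (\ref{gin}).

A block on which $\sigma$ and $\sigma_+$ have only 2-cycles gives a component
of $G(\sigma)$ without 2-cuts. Indeed, merging the two opposite edges of each
2-cycle of $\sigma$ produces a 2-regular undirected graph. So the sizes of all
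cuts are multiples of four.

$\bullet$ Let $t$ be even. A core of excess zero is a pairing. By
Cor.~\ref{tail} with $E_0=1$, only pairings matter. The claim follows from
(\ref{chi}) and (\ref{gin}).

$\bullet$ For $t=3$ we have $\Dm(3)-1=2N/N^{\ov3}$ by (\ref{der}) and
(\ref{F}). So let $t\ge5$ be odd. We may neglect any family whose sum of
$N^{c(\sigma)}$ is $o(tN^{(t-3)/2})=o(\sqrt\theta N^{t/2-1})$. By
Cor.~\ref{tail} two cases remain.

The first case is $q(\rho)=0$ and $E\le3$. Then $\sigma=\rho$, and the block
sizes are $(5)$, $(3,4)$ or $(3,3,3)$. Sizes $(3,4)$ are impossible, since the
only 3-cycle $A$ would satisfy $A=A-1$. Size $(5)$ gives the $24$ circular
permutations for $t=5$. Sizes $(3,3,3)$ give the $8$ permutations for $t=9$
whose cycles are the residue classes mod $3$. In both situations the graphs
are unions of bouquets. This accounts for the summands $24$ in $c_5$ and $8$
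in $c_9$.

The second case is $q(\rho)\ge1$ and $E\le2$. A block of odd size $k$
contributes at least $(k-1)/2$ to $E$. A block of even size that contains a
cycle longer than two contributes at least $2$. The number of odd blocks is
odd. So $\sigma$ has exactly one 3-cycle $A$, and all other cycles have length
two. Again $A$ is not a block. Hence $E=2$, and the odd block has five points.
Its component has two vertices, one of which is $A-1$. There are two
possibilities.
\begin{itemize}
\item If $|A\cap(A-1)|=1$, the 2-cycle of $\sigma$ in this block is contained
in $A-1$. The two vertices are joined by two edges, and $\chi=0$.
\item If $|A\cap(A-1)|=2$, then $A$ consists of three consecutive points. The
two vertices are joined by four edges, and $\chi=1$.
\end{itemize}
In this case $r^2=(2q(\rho)+3)^2\le C2^{q(\rho)}$. By (\ref{wt}) and Lemma
\ref{small}, applied with $2K$, the error term of (\ref{chi}) is negligible.

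$\bullet$ Finally consider all $\sigma$ with a 3-cycle on three consecutive
points and 2-cycles elsewhere. In an admissible pair this 3-cycle forces three
steps from a value to itself. Deleting them leaves a pairing of $t-3$ points.
The deletion preserves $c(\sigma)$ and lowers $r(\sigma)$ by at most $5$.
There are $t$ positions and two orientations for the 3-cycle. By (\ref{gin})
this family has
\[\sum N^{c(\sigma)}\sim2t\,N^{(t-3)/2}e^{\theta/4}.\]
Its members with $r(\sigma)>\vep\sqrt N$ are negligible by the first step. All
its members have $q(\rho)\ge1$, so the remaining ones with $E\ge3$ are
negligible as well. The rest are exactly the terms with $\chi=1$ in the second
case.
\epf

\section{The Contribution of Permutations with Few Cycles}\label{s7}

When $t$ is much larger than $\sqrt N$, Prop.~\ref{bound} is too crude for
typical permutations. For these we sum over $\sigma$ first and use the
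spectrum of $V$. Let $W$ be convolution with $V$ minus $1/N^{\ov t}$ times the
identity. It acts on $\mathbb R^{S_t}$, with standard inner product
$(\cdot,\cdot)$. By (\ref{F}) and (\ref{Nc}), for $\Sigma\subseteq S_t$
\begin{equation}\label{diff}
\sum_{\sigma\in\Sigma}\Big(F(\sigma)-\frac{N^{c(\sigma)}}{N^{\ov t}}\Big)
=\sum_dJ_d,\qquad
J_d:=\sum_{i\text{ of type }d}\big(1_{\Sigma\cap S_i},W1_{S_{i\tau}}\big).
\end{equation}

\begin{lemma}\label{hook}
Let $\Sigma$ be invariant under conjugation. Let the nonzero entries of the
type $d$ form the partition $d_1\ge\ldots\ge d_n$. Then
\[|J_d|\le\Big(\frac1{f_d(N)}-\frac1{N^{\ov t}}\Big)\,
2^{n-1}d_1!\prod_{v=2}^nn^{\ov{d_v}}.\]
\end{lemma}
\pf
$\bullet$ Consider the Euclidean space whose orthonormal basis consists of the
sequences $i$ of type $d$. Let $\mathsf A$ map the basis vector $i$ to
$1_{S_i}$. This map intertwines the permutation action of $S_t$ with
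conjugation. So $\mathsf A^*1_\Sigma W\mathsf A$ commutes with $S_t$. Denoting
the isotypic projections by $\Pi_\lambda$ and the characters by
$\chi_\lambda$, we get
\[J_d=\tr\big(\mathsf A^*1_\Sigma W\mathsf A\,\tau^{-1}\big)
=\sum_\lambda\frac{\chi_\lambda(\tau)}{\chi_\lambda({\rm id})}\,
\tr\big(\Pi_\lambda\mathsf A^*1_\Sigma W\mathsf A\Pi_\lambda\big).\]
Now $|\chi_\lambda(\tau)|=1$ for the hooks $\lambda=(t-j,1^j)$, and
$\chi_\lambda(\tau)=0$ otherwise.

By Young's rule \cite{Sag}, the range of $\mathsf A$ lies in those isotypic
components of the group algebra whose labels dominate $d$. Moreover
$f_\lambda(N)$ increases in the dominance order, up to
$f_{(t)}(N)=N^{\ov t}$. So $W$ has norm at most $1/f_d(N)-1/N^{\ov t}$ on this
range. It remains to bound
\[\Lambda:=\sum_{\lambda\text{ hook}}
\tr(\Pi_\lambda\mathsf A^*\mathsf A)/\chi_\lambda({\rm id}).\]

$\bullet$ We have $(\mathsf A^*\mathsf A)_{ij}=|S_i\cap S_j|=T!$, where
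$T_{uv}:=|\{k\mid i_k=u,\ j_k=v\}|$ and $T!:=\prod T_{uv}!$. Let $X$ be an
$n\times n$ matrix of indeterminates. Then $(X^{\otimes t})_{ij}$ is the
monomial $X^T:=\prod X_{uv}^{T_{uv}}$. Moreover
$\tr(\Pi_\lambda X^{\otimes t})/\chi_\lambda({\rm id})$ is the Schur function
$s_\lambda(X)$. By Pieri's rule \cite{Mac}, the sum of the hook Schur
functions of degree $t$ is the part of degree $t$ of
$\frac12\det(1+X)/\det(1-X)$. Hence
\[\Lambda=\frac12\sum_TT!\,[X^T]\,\frac{\det(1+X)}{\det(1-X)},\]
where $T$ runs over the nonnegative integer matrices with row and column sums
$d_1,\ldots,d_n$.

$\bullet$ MacMahon's master theorem states that
$[X^T]\det(1-X)^{-1}=\prod_vd_v!/T!$ for any $T$ whose row and column sums
are both given by $d$. Removing one unit from the entry $T_{uv}$ multiplies
the multinomial coefficient of row $u$ by $T_{uv}/d_u$. Expanding
$\det(1+X)$, we therefore find
\[T!\,[X^T]\,\frac{\det(1+X)}{\det(1-X)}=\det(1+\hat T)\prod_vd_v!,\qquad
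\hat T_{uv}:=T_{uv}/d_u.\]
The matrix $\hat T$ is stochastic, so $|\det(1+\hat T)|\le2^n$. The rows
$2,\ldots,n$ determine $T$. So there are at most
$\prod_{v\ge2}n^{\ov{d_v}}/d_v!$ matrices $T$.
\epf

For $q_0>0$ we now take
\[\Sigma(q_0):=\{\sigma\in D_t\mid q(\sigma)\le q_0,\
|\sigma|\le q_0+\log^2t\}.\]

\begin{proposition}\label{few}
There is an absolute constant $\delta>0$ with the following property. Let
$\theta\ge1$, let $t$ be large, and let $q_0$ be either fixed or equal to
$\delta\theta$. Then
\[\sum_{\sigma\in\Sigma(q_0)}F(\sigma)=
\frac1{N^{\ov t}}\sum_{\sigma\in\Sigma(q_0)}N^{c(\sigma)}+O(L_N(t)/t).\]
\end{proposition}
\pf
$\bullet$ By Lemma \ref{hook}, $J_d=0$ for $n=1$. If $J_d\ne0$, then some
$\sigma\in\Sigma(q_0)$ stabilizes a sequence of type $d$. So all $d_v\ge2$, at
most $q_0$ of them equal two, and $n\le q_0+\log^2t$. We take
$\delta\le1/200$. Since $\theta\le t$, this ensures $n\le t/110$.

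With $s:=t-d_1\le\prod_{v\ge2}d_v$ we have
\[1-\frac{f_d(N)}{N^{\ov t}}\le1-\Big(\frac{N-n}{N+t}\Big)^s\le\frac{2st}N.\]
Set $b(k):=k!/N^{\ov k}$. Lemma \ref{hook} gives
\[|J_d|\le\frac{2t}N\,b(d_1)\prod_{v\ge2}
\frac{2d_v\,n^{\ov{d_v}}}{(N-n+1)^{\ov{d_v}}}.\]

$\bullet$ We absorb the parts $d_v>t/10$ into the first one, in decreasing
order. Let $a\ge d_v$ be the total absorbed so far, so that $a\ge11n$. Using
$N\ge a+k$ in each factor, we get
\begin{align*}
\frac{b(a)}{b(a+d_v)}\,\frac{n^{\ov{d_v}}}{(N-n+1)^{\ov{d_v}}}
&\le\prod_{k=1}^{d_v}\frac{(N+a+k)(n+k)}{(N-n+k)(a+k)}\\
&\le\prod_{k=1}^{d_v}\frac{2(n+k)}{a+2k-n}\le\Big(\frac34\Big)^{d_v}.
\end{align*}
For the final value of $a$ we use $b(a)\le b(t)(2eN/t)^{t-a}$. Each remaining
part $k\le t/10$ then contributes at most $(6(n+k)/t)^k$. Altogether
\[|J_d|\le\frac{2t}N\,b(t)\prod_{v\ge2}2d_v\,\tilde\gamma(d_v),\qquad
\tilde\gamma(k):=\min\Big\{\frac34,\frac{8(n+k)}t\Big\}^k.\]
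Clearly $\tilde\gamma(2)\le Cn^2/t^2$ and
$\sum_{k\ge3}k\tilde\gamma(k)\le Cn^3/t^3$.

$\bullet$ Suppose that $j\le q_0$ of the parts $d_2,\ldots,d_n$ equal two and
that $l=n-1-j$ are larger. There are at most $N^n/(n-1)!$ choices for the
first value and the set of the others. With an absolute constant $C_0\ge1$ we
obtain
\[\sum_d|J_d|\le\frac{2t}N\,L_N(t)\sum_{n\ge2}\sum_j
\Big(\frac{C_0n}\theta\Big)^j\Big(\frac{C_0n^2}{\theta t}\Big)^l.\]
Since $t/(N\theta)=1/t$, it suffices to show that the double sum is
$O(1/\theta)$.

The terms with $n\le3q_0$ add up to at most
$\sum_{2\le n\le3q_0}n(C_0n/\theta)^{n-1}$. This is $O(1/\theta)$ for fixed
$q_0$. It is also $O(1/\theta)$ for $q_0=\delta\theta$, provided
$6C_0\delta\le1$. If $n>3q_0$, then $n\le\frac32\log^2t$ and
$l\ge\max\{1,2j\}$. The term is then at most $\theta^{-1}(C\log^5t/t)^l$, and
these terms add up to $O(1/\theta)$ too.
\epf

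\section{The Asymptotic Error}\label{s8}

Along with $P_N$ from (\ref{P}) we define
\[Q_N(t):=\exp\Big(-1+\frac1{2(\theta-1)}\Big)\,N\binom{N+t-1}t^{-1}
\qquad(\theta=t^2/N\ge4),\]
and $Q_N(t):=0$ for $\theta<4$.

\begin{theorem}\label{main}
Uniformly in $2\le t\le N$,
\begin{equation}\label{res}
\Dm(t)-1=(1+o(1))\big(P_N(t)+Q_N(t)\big)\qquad(N\to\infty).
\end{equation}
Moreover there is a constant $\theta_0$ such that for
$\sqrt{\theta_0N}\le t\le N$
\begin{equation}\label{res2}
\frac tN\Dm(t)-K_N(t)=\frac te\binom{N+t-1}t^{-1}\big(1+O(N/t^2)\big).
\end{equation}
\end{theorem}
\pf We start from (\ref{der}). By Prop.~\ref{bound} and (\ref{fact}),
\begin{equation}\label{crude}
|F(\sigma)|\le e^{3\theta/2}N^{c(\sigma)}/N^{\ov t}.
\end{equation}

$\bullet$ Let $\theta\ge\theta_0$ and $\Sigma:=\Sigma(\delta\theta)$. We apply
Cor.~\ref{sums}.1 with $(x,y)=(1,e^{2/\delta})$ and with
$(x,y)=(e^{2/\delta},1)$. If $\theta_0$ is large enough, Markov's inequality
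gives
\[\sum_{\sigma\in D_t\setminus\Sigma}N^{c(\sigma)}=O(Nt!\,e^{-2\theta}).\]
By (\ref{crude}) these $\sigma$ contribute $O(L_N(t)e^{-\theta/2})$ to
(\ref{der}). The second estimate of Cor.~\ref{sums}.1, together with
$|D_t|=t!/e+O(1)$, gives
\[\sum_{\sigma\in\Sigma}N^{c(\sigma)}=Nt!\,\big(e^{-1}+O(1/\theta)\big).\]
Now Prop.~\ref{few} yields $\Dm(t)-1=e^{-1}L_N(t)(1+O(1/\theta))$, which is
(\ref{res2}).

We have $L_N(t)\ge N^{-t/2}(\sqrt\theta/2e)^t$ and $\theta\le t$. So
$P_N(t)=o(L_N(t))$ as $\theta\to\infty$, and (\ref{res}) holds along all
sequences with $\theta\to\infty$. Passing to subsequences, it remains to prove
(\ref{res}) for $\theta\le K^2$, with $K\ge2$ fixed. We split (\ref{der})
according to $r=r(\sigma)=t-2m$.

$\bullet$ The terms with $r\le\vep\sqrt N$ add up to $(1+o(1))P_N(t)$, by
Prop.~\ref{bulk}.

$\bullet$ Let $\vep\sqrt N<r<2\sqrt N$. Fix $u<1$ with
$u^{-K}<(e/2)^\vep$. By (\ref{mult}), (\ref{mb}) and Cor.~\ref{sums}.2 with
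$x=1$ and $y=1/(1-u)$,
\[\sum_{r(\sigma)=r}N^{c(\sigma)}\le C\,t\,u^{-m}N^{m+1}r!
\le CN^2\,N^{t/2}\,u^{-K\sqrt N}(2/e)^{\vep\sqrt N}.\]
So the sum of $|F(\sigma)|$ over this range is $o(P_N(t))$. This completes the
proof for $\theta<4$.

$\bullet$ Let $\theta\ge4$ and $r\ge2\sqrt N$. Then $N^mr!\le4^{-m}t!$ and
$t/r\le K$. We use (\ref{mb}) with $u=\frac12$, and Cor.~\ref{sums}.2 with
$(x,y)=(1,3)$ and with $(x,y)=(\frac32,2)$. Since $q(\sigma)=q(\rho)+m$ and
$|\sigma|=|\rho|+m$, this gives
\[\sum_{r(\sigma)\ge2\sqrt N}(\tfrac32)^{q(\sigma)}N^{c(\sigma)}=O(Nt!),\qquad
\sum_{r(\sigma)\ge2\sqrt N}(\tfrac32)^{|\sigma|}N^{c(\sigma)}=O(Nt!\sqrt t).\]
Fix $q_0$. By (\ref{crude}), the $\sigma\notin\Sigma(q_0)$ in this range
contribute at most $(C(2/3)^{q_0}+o(1))L_N(t)$, with $C$ independent of $q_0$.
Every $\sigma\in\Sigma(q_0)$ has $r\ge t-2q_0>\vep\sqrt N$. So it belongs to
this range or to the previous, negligible one. With Prop.~\ref{few} we obtain
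\[\Big|\Dm(t)-1-P_N(t)-\frac1{N^{\ov t}}\sum_{\sigma\in\Sigma(q_0)}N^{c(\sigma)}\Big|
\le o(P_N(t))+\big(C(\tfrac23)^{q_0}+o(1)\big)L_N(t).\]

$\bullet$ We evaluate the last sum by (\ref{mult}). Here $m\le q_0$, so
$t/r\to1$ and $N^mr!\sim\theta^{-m}t!$. By Cor.~\ref{sums}.2 we may replace
$N^{c(\rho)}$ by $N$ and drop the restriction on $|\sigma|$. By
Cor.~\ref{sums}.3 we may replace $D_r^*$ by $D_r$. The numbers of fixed points
and of 2-cycles of a uniform random permutation converge to independent
Poisson variables with means $1$ and $\frac12$. Therefore
\[\frac1{Nt!}\sum_{\sigma\in\Sigma(q_0)}N^{c(\sigma)}
=e^{-3/2}\sum_{m+q\le q_0}\binom{m+q-1}m\frac{\theta^{-m}}{2^qq!}+o(1).\]
As $q_0\to\infty$, the main term converges, uniformly in $\theta\ge4$, to
\[\exp\Big(-\frac32+\frac1{2(1-1/\theta)}\Big)
=\exp\Big(-1+\frac1{2(\theta-1)}\Big).\]
Letting first $N\to\infty$ and then $q_0\to\infty$ proves (\ref{res}).
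\epf

\begin{remarks}
\begin{enumerate}
\item By Stirling's formula, $P_N$ and $Q_N$ have the same order at
\[t=e\sqrt N-\tfrac54\log N+O(1)\quad(t\text{ even}),\qquad
t=e\sqrt N-\tfrac94\log N+O(1)\quad(t\text{ odd}).\]
Before this transition the error depends on the parity of $t$, and for even
$t$ it is the Gaussian moment (\ref{gin}) divided by $N^t$. After it the error
is a bounded multiple of the contribution $L_N(t)$ of the constant index
sequences.
\item For $t/\sqrt N\to\infty$ with $t\le N$,
\[\Dm(t)-1\sim\frac{\sqrt{2\pi Nt(N+t)}}e\,\frac{N^Nt^t}{(N+t)^{N+t}}.\]
So at $t=xN$ with $0<x\le1$ the error decays exponentially in $N$, at the rate
$(1+x)\log(1+x)-x\log x$. The factor $1/e$ is the proportion of derangements.
\item For large $N$ the diagonal approximation overestimates the form factor
at every time $2\le t\le N$. Our proof does not cover $t>N$. There the bound
of \cite{B2} still applies, but $K_N(t)$ is no longer linear.
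\end{enumerate}
\end{remarks}

\end{document}
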